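\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{\textit{#1:}} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{An elementary proof of the nonlinear stability of flock solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider self-propelled particles in the plane interacting through a radial potential. Carrillo, Huang and Martin proved that, under a non-degeneracy condition, a small perturbation of a flock converges exponentially to another flock if its shape is linearly stable for the first-order aggregation equation. We give a short and self-contained proof of their theorem. The idea is to follow the forces on the particles instead of their positions. Since the total force and the total torque vanish, this leads to an equation with a strictly stable linear part, and a quadratic Lyapunov function gives the result. Neither generalized eigenvectors nor invariant manifolds are needed.
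\end{abstract}

\section{Introduction}

Groups of animals often travel in a common direction while keeping a stable shape. Such behaviour is reproduced by particle models that contain no alignment rule, only a preferred speed together with attraction and repulsion \cite{LR,DCBC}. In this paper we consider the planar model
\begin{equation}\label{micro}
\dot x_i=v_i\,,\qquad
\dot v_i=(\alpha-\beta|v_i|^2)v_i-\sum_{j\neq i}\nabla W(x_i-x_j)\,,
\end{equation}
for positions and velocities $x_i,v_i\in\rr^2$, $i=1,\dots,N$, with constants $\alpha,\beta>0$ and a radial potential $W$. Its simplest patterns come from the stationary states of the first-order system
\begin{equation}\label{aggregation}
\dot x_i=F_i(x):=-\sum_{j\neq i}\nabla W(x_i-x_j)\,.
\end{equation}

\begin{definition}
If $F(x^*)=0$ and $m_0\in\rr^2$ satisfies $|m_0|^2=\alpha/\beta$, the solution $x_i(t)=x_i^*+tm_0$, $v_i(t)=m_0$ of \eqref{micro} is called the flock with configuration $x^*$ and velocity $m_0$.
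\end{definition}

The linearization of \eqref{micro} about a flock was studied by Albi, Balagu\'e, Carrillo and von Brecht \cite{ABCV}. They related its spectrum to that of \eqref{aggregation}, and showed that it always has a Jordan block at zero in the co-moving frame. Carrillo, Huang and Martin \cite{CHM} then proved that the \emph{family} of flocks is nonlinearly stable. They pass to a frame moving with the mean velocity, compute the Jacobian and restrict it to a suitable basis, exclude generalized eigenvectors for the fourfold eigenvalue zero, locate the remaining spectrum, and apply the theory of normally hyperbolic invariant manifolds \cite{HPS}. For the quadratic potential, which their hypotheses exclude, Popovici \cite{Pop} obtained convergence at the rate $t^{-1/2}$.

We know of no other proof of the theorem of \cite{CHM}. Its last step could be replaced by the generalized principle of linearized stability, proved directly by Pr\"uss, Simonett and Zacher \cite[Theorem 2.1]{PSZ}. That route still needs the whole analysis of the eigenvalue zero, and the principle itself rests on a normal form built from spectral projections and the inverse function theorem.

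In the proof given here the eigenvalue zero does not occur. We follow three quantities that vanish on every flock: the forces, the deviations from the mean velocity, and the defect in the speed of the centre of mass. They obey a linear equation up to an error that is small compared with these quantities themselves. The only neutral mode of this equation carries a net torque, which pairwise central forces cannot exert, so we are free to damp it. The proof then consists of one Taylor expansion, one eigenvalue computation and a Lyapunov estimate.

Several ingredients are borrowed. The mean velocity frame is that of \cite{CHM}, and testing the quadratic eigenvalue problem against its eigenvector, with the roles played there by (H4) and (H5) below, comes from \cite{ABCV,CHM}. Lyapunov functions quadratic in the vector field go back to Krasovskii \cite{Kra}, and equations for error variables are common in formation control, see e.g.\ \cite{MBMSA}. Stabilizing an equation by adding a multiple of a known identity is Baumgarte's device in numerical integration \cite{Bau}. The continuation argument is the classical one for non-isolated equilibria \cite{Mal,PSZ}. Our contribution is the choice of variables and the use of the torque identity, which make these elementary tools sufficient.

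Section 2 contains the hypotheses and the statement. In Section 3 we derive the equation for the forces and show that its linear part is stable. The theorem is proved in Section 4.

\section{Main Result}

We first fix some notation. A $2\times2$ matrix acts on $w=(w_1,\dots,w_N)\in\rr^{2N}$ particle by particle, and $J$ is the rotation by $\pi/2$. For $b\in\rr^2$ we write $1_N\otimes b=(b,\dots,b)$. The orthogonal complement of these translations is
\[
X=\Big\{w\in\rr^{2N}:\ \sum_i w_i=0\Big\},
\]
and the set of rigid motions of a configuration $x$ is
\[
RT(x)=\{Rx+1_N\otimes b:\ R\in SO(2),\ b\in\rr^2\}.
\]

Fix a configuration $\hat x$. As usual, $W$ is understood to be $C^2$ near the points $\hat x_i-\hat x_j$, $i\ne j$, so that $F$ is $C^1$ near $RT(\hat x)$. Since $-F$ is the gradient of $\sum_{i<j}W(x_i-x_j)$, the Jacobian $G(x)=F'(x)$ is symmetric. The invariance of this energy under rigid motions gives
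\begin{equation}\label{sym}
F(Rx+1_N\otimes b)=RF(x),\qquad F(x)\in X,\qquad \scal{Jx}{F(x)}=0 .
\end{equation}
The last two identities say that the total force and the total torque are zero. The following hypotheses are those of \cite{CHM}.

\begin{assumption}
The configuration $\hat x$ satisfies:
\begin{itemize}
\item {\rm\bf (H1)} $F(\hat x)=0$.
\item {\rm\bf (H2)} The kernel of $G(\hat x)$ is three dimensional, spanned by $J\hat x$ and the translations.
\item {\rm\bf (H3)} The non-zero eigenvalues of $G(\hat x)$ are negative.
\item {\rm\bf (H4)} The points $\hat x_1,\dots,\hat x_N$ are not collinear.
\end{itemize}
\end{assumption}

By \eqref{sym}, these properties pass from $\hat x$ to every $x^*\in RT(\hat x)$. Let $\mathcal Z_F$ be the family of all flocks with configuration in $RT(\hat x)$. The last hypothesis concerns the particular flock $z^*\in\mathcal Z_F$ to be perturbed, with configuration $x^*$ and velocity $m_0$.

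\begin{assumption}[H5]
Every eigenvector $w$ of $G(x^*)$ with non-zero eigenvalue has $m_0\cdot w_i\neq0$ for some $i$.
\end{assumption}

We can now state \cite[Theorem 1]{CHM} in quantitative form.

\begin{theorem}\label{main}
Let $\alpha,\beta>0$, let $\hat x$ satisfy {\rm\bf (H1)--(H4)}, and let $z^*\in\mathcal Z_F$ satisfy {\rm\bf (H5)}. There are $\delta,\gamma,C>0$ with the following property. If $t_0\in\rr$ and a solution $z=(x,v)$ of \eqref{micro} has $\varepsilon:=|z(t_0)-z^*(t_0)|\le\delta$, then $z$ exists for all $t\ge t_0$, and there is a flock $z^\infty\in\mathcal Z_F$ such that
\begin{equation}\label{conv}
|z(t)-z^\infty(t)|\le C\varepsilon\, e^{-\gamma(t-t_0)}\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{theorem}

Taking $t=t_0$ shows that $|z^\infty(t_0)-z^*(t_0)|\le(C+1)\varepsilon$. Hence the relative positions and the velocities stay within $O(\varepsilon)$ of those of $z^*$ for all later times.

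As in \cite{CHM}, we describe a solution by $Q=(\tilde x,u,m)\in\rr^{2N}\times X\times\rr^2$, where
\[
m=\frac1N\sum_i v_i,\qquad u_i=v_i-m,\qquad \tilde x_i=x_i-\int_0^t m(\tau)\,\dd\tau .
\]
With $g(p)=(\alpha-\beta|p|^2)p$, the model becomes
\begin{equation}\label{frame}
\dot{\tilde x}=u,\qquad \dot m+\dot u_i=g(m+u_i)+F_i(\tilde x).
\end{equation}
Averaging the second equation over $i$ gives $\dot m$, and subtracting the average gives $\dot u$. Thus \eqref{frame} is an autonomous $C^1$ system for $Q$. The flock $z^*$ becomes the equilibrium $Q^*=(x^*,0,m_0)$, and $\mathcal Z_F$ becomes a four-dimensional manifold $\tilde{\mathcal Z}_F$ of equilibria. Its normal hyperbolicity \cite[Corollary 1]{CHM} is not used in our proof, but comes out as a by-product.

\begin{corollary}\label{cor}
Under {\rm\bf (H1)--(H4)}, the points satisfying {\rm\bf (H5)} form an open subset of $\tilde{\mathcal Z}_F$. At each of them, the Jacobian $L$ of \eqref{frame} vanishes on the tangent space of $\tilde{\mathcal Z}_F$, and this space has an $L$-invariant complement on which all eigenvalues have negative real part.
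\end{corollary}

\section{Force Dynamics and its Linear Part}

We measure how far a state $Q$ is from being a flock by
\[
y=(f,u,q)\in X\times X\times\rr,\qquad f=F(\tilde x),\qquad q=\alpha-\beta|m|^2 .
\]
The equation for $y$ involves
\[
G=G(x^*),\qquad D=2\beta\, m_0m_0^T,\qquad r_i=J\Big(x_i^*-\frac1N\sum_j x_j^*\Big).
\]
Both $G$ and $D$ map $X$ into itself, and $r$ spans $X\cap\ker G$ by {\bf (H2)}. We write $o(a)$ for a term bounded in norm by $\omega(Q)a$, where $\omega(Q)\to0$ as $Q\to Q^*$. The letter $C$ denotes constants that depend neither on the solution nor on time.

\begin{lemma}\label{lem-eq}
For $Q$ near $Q^*$, solutions of \eqref{frame} satisfy $|\dot Q|\le C|y|$ and $\dot y=Ay+o(|y|)$, where $A$ is the linear map of $X\times X\times\rr$ given by
\[
A(f,u,q)=\big(Gu-\scal{r}{f}r,\ \ f-Du,\ \ -2\alpha q\big).
\]
\end{lemma}

\begin{proof}
We have $g(m)=qm$ and $g'(m_0)=-D$. As $g'$ is continuous,
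\[
g(m+u_i)=qm-Du_i+o(|u|).
\]
Insert this in \eqref{frame}. Since $f$ and $Du$ have zero average, we get
\[
\dot m=qm+o(|u|),\qquad \dot u=f-Du+o(|u|).
\]
Together with $\dot{\tilde x}=u$, this gives $|\dot Q|\le C|y|$. By the chain rule and $\beta|m_0|^2=\alpha$,
\[
\dot q=-2\beta\, m\cdot\dot m=-2\alpha q+o(|y|),\qquad
\dot f=G(\tilde x)u=Gu+o(|u|).
\]
Finally, the total force and the total torque vanish by \eqref{sym}, so
\[
\scal{r}{f}=\scal{Jx^*}{f}=\scal{J(x^*-\tilde x)}{f}=o(|f|).
\]
We may therefore add $-\scal{r}{f}r$ to the equation for $f$.
\end{proof}

Without the added term, $A$ would vanish on $(Dr,r,0)$. With it, no neutral direction is left.

\begin{lemma}\label{lem-stable}
Under {\rm\bf (H1)--(H5)}, every eigenvalue of $A$ has negative real part.
\end{lemma}

\begin{proof}
Let $A(f,u,q)=\lambda(f,u,q)$ with $\re\lambda\ge0$. Vectors are now complex, and the Hermitian product is linear in its second argument. The third component gives $q=0$. Pairing the first with $r$ and using $Gr=0$ gives $(\lambda+|r|^2)\scal{r}{f}=0$. Hence
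\[
\scal{r}{f}=0,\qquad \lambda f=Gu,\qquad f=\lambda u+Du,
\]
and it suffices to show that $u=0$.

\underline{Case 1:} $\lambda=0$. Then $u=cr$ for a scalar $c$, and
\[
0=\scal{r}{f}=c\scal{r}{Dr}=2\beta c\sum_i(m_0\cdot r_i)^2 .
\]
The sum vanishes only if the $x_i^*$ lie on a line parallel to $m_0$. So $c=0$ by {\bf (H4)}.

\underline{Case 2:} $\lambda\ne0$. Eliminating $f$ and pairing with $u$ gives
\[
\lambda|u|^2+2\beta\sum_i|m_0\cdot u_i|^2+\lambda^{-1}\scal{u}{-Gu}=0 .
\]
By {\bf (H3)} all three terms have non-negative real part. Therefore $m_0\cdot u_i=0$ for all $i$, so that $Du=0$ and $Gu=\lambda^2u$. If $u\neq0$, then $\lambda^2$ is real because $G$ is symmetric, and the real or the imaginary part of $u$ violates {\bf (H5)}.
\end{proof}

\section{Proof of the main result}

Since \eqref{micro} is autonomous and translation invariant, we may take $t_0=0$. Then $|Q(0)-Q^*|\le C\varepsilon$, and also $|y(0)|\le C\varepsilon$, because $y$ is a $C^1$ function of $Q$ vanishing at $Q^*$.

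\medskip\noindent\underline{Step 1: Convergence.}
By Lemma \ref{lem-stable}, we can choose $\gamma>0$ such that all eigenvalues of $A+\gamma I$ have negative real part. Then
\[
V(y)=\int_0^\infty\big|e^{\tau(A+\gamma I)}y\big|^2\,\dd\tau
\]
is a positive definite quadratic form with $\scal{\nabla V(y)}{(A+\gamma I)y}=-|y|^2$. By Lemma \ref{lem-eq}, there is a ball $|Q-Q^*|\le\rho$ on which $|\dot Q|\le C|y|$ and
\[
\frac{\dd}{\dd t}V(y)=-2\gamma V(y)-|y|^2+o(|y|^2)\le-2\gamma V(y).
\]
As long as $Q$ stays in this ball, we thus have
\begin{equation}\label{speed}
|\dot Q(t)|\le C|y(t)|\le C\varepsilon e^{-\gamma t},
\end{equation}
and integration gives $|Q(t)-Q^*|\le C\varepsilon$. For small $\delta$ this is less than $\rho/2$, so $Q$ never reaches the boundary of the ball. The solution is therefore global, and \eqref{speed} holds for all $t\geq0$. It follows that $Q$ has a limit $Q^\infty$ at which $y=0$. That is,
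\begin{equation}\label{limit}
|Q(t)-Q^\infty|\le C\varepsilon e^{-\gamma t},\qquad Q^\infty=(\tilde x^\infty,0,m_\infty),
\end{equation}
with $F(\tilde x^\infty)=0$, $|m_\infty|^2=\alpha/\beta$ and $|\tilde x^\infty-x^*|\le C\varepsilon$.

\medskip\noindent\underline{Step 2: The limit has the same shape.}
Let $x^*+k$ be a point of the closed set $RT(\tilde x^\infty)$ nearest to $x^*$, so that $|k|\le C\varepsilon$. Minimality under translations and rotations gives $k\in X$ and $0=\scal{J(x^*+k)}{k}=\scal{Jx^*}{k}$. By {\bf (H2)}, $k$ is orthogonal to $\ker G$, and hence $|k|\le C|Gk|$. On the other hand, $F(x^*+k)=F(x^*)=0$, so $|Gk|=o(|k|)$ as $k\to0$. For small $\delta$ this forces $k=0$. Thus $\tilde x^\infty\in RT(\hat x)$.

\medskip\noindent\underline{Step 3: The original variables.}
By \eqref{limit}, the integral $b=\int_0^\infty(m-m_\infty)\,\dd\tau$ converges, and
\begin{align*}
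x_i(t)-(\tilde x_i^\infty+b+tm_\infty)&=\tilde x_i(t)-\tilde x_i^\infty-\int_t^\infty(m-m_\infty)\,\dd\tau,\\
v_i(t)-m_\infty&=u_i(t)+m(t)-m_\infty .
\end{align*}
Both right-hand sides are bounded by $C\varepsilon e^{-\gamma t}$. This is \eqref{conv} for the flock with configuration $\tilde x^\infty+1_N\otimes b$ and velocity $m_\infty$, and Theorem \ref{main} is proved.\hfill$\blacksquare$

\bigskip
The spectral information on \eqref{frame} can be read off from the same two lemmas.
\medskip

\begin{proof}[Proof of Corollary \ref{cor}]
The derivative of $Q\mapsto y$ at $Q^*$ is
\[
Y(h,u,n)=(Gh,\ u,\ -2\beta\, m_0\cdot n).
\]
By {\bf (H2)}, its kernel is the tangent space $T$ of $\tilde{\mathcal Z}_F$. As $\tilde{\mathcal Z}_F$ consists of equilibria, $L$ vanishes on $T$. Comparing first-order terms in $\dot y=Ay+o(|y|)$ gives $YL=AY$. So the map induced by $L$ on the quotient by $T$ is conjugate to the restriction of $A$ to the range of $Y$. By Lemma \ref{lem-stable} its eigenvalues have negative real part, and the range of $L$ is the required complement.

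For openness, take a convergent sequence in $\tilde{\mathcal Z}_F$ along which {\bf (H5)} fails, and a unit eigenvector violating it at each point. The eigenvalues lie in the finite set of non-zero eigenvalues of $G(\hat x)$. Hence a subsequence of these vectors converges to one violating {\bf (H5)} at the limit point.
\end{proof}

\begin{remark}
The added term costs nothing in the rate. The range of $Y$ is the hyperplane $\scal{r}{f}=0$, so the spectrum of $A$ consists of the non-zero eigenvalues of $L$ together with $-|r|^2$. Both lemmas remain true if $r$ is multiplied by a large constant. Hence \eqref{conv} holds for every positive $\gamma$ below the spectral gap of $L$, with $\delta$ and $C$ depending on $\gamma$.
\end{remark}

\section{Conclusions}

We have proved the stability theorem of \cite{CHM} under its original hypotheses, with convergence to a single flock in the original variables and a bound linear in the size of the perturbation. The symmetries of the model, which produce the zero eigenvalues of the usual linearization, also give the balance of force and torque that removes them once the forces are taken as unknowns. Checking {\bf (H1)--(H5)} for a given potential is a separate problem; numerical evidence on {\bf (H1)--(H4)} for Morse-type potentials can be found in \cite[Section 5]{CHM}.

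\end{document}
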